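\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{parskip}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\glo}{\underline{\gamma}}
\newcommand{\ghi}{\overline{\gamma}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\nnz}{nnz}

\title{\bf Joint Convex Hulls for Chance-Constrained Set Covering\\ with Wasserstein Ambiguity}
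\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the hypograph of a nondecreasing function of the smallest coverage surplus among $I$ targets, with $n$ binary decisions. This set arises in every scenario of chance-constrained set covering with Wasserstein ambiguity. Shen and Jiang described its convex hull for one target and a shifted strictly concave function. For shifted concave functions, we describe the hull in the original variables for any number of targets, provided that the coverage matrix with an all-ones column appended is totally unimodular. Each inequality involves at most two targets, and separation takes near-linear time. For strictly concave functions, the condition on the matrix is also necessary for the description to hold for all shifts. For laminar coverage, we drop concavity and obtain the hull for every nondecreasing function. For an arbitrary matrix, the two-target inequalities approximate the concave envelope within a factor $\frac32(1+\ln I)$, whereas the single-target hulls can be off by a factor polynomial in $n$ already when $I=2$.
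\end{abstract}

\section{Introduction}\label{sec:intro}

We consider the covering constraints $\xi_i^\top x\ge v_i$, $i\in[I]$. Here $x\in\{0,1\}^n$ records which of $n$ elements (e.g., facilities) are open, the binary vector $\xi_i$ records which elements can serve target $i$, and the integer $v_i\geq 1$ is the number of open elements that this target needs. Suppose that the vectors $\xi_i$ are random and known only through samples $\hat\xi^1,\dots,\hat\xi^N$. One may then ask that all constraints hold with probability at least $1-\epsilon$ under every distribution on binary matrices within Wasserstein distance $\delta$ of the empirical one, with transportation cost measured in the $p$-norm. Shen and Jiang~\cite[Proposition~1]{SJ} showed that $x$ meets this requirement if and only if there exist $\gamma\ge0$ and $z\in\R^N_-$ with
\begin{equation}\label{eq:drc}
\delta-\gamma\epsilon\le\frac1N\sum_{j\in[N]}z_j,\qquad
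z_j+\gamma\le\min_{i\in[I]}\bigl((x^\top\hat\xi^j_i-v_i+1)^+\bigr)^{1/p}\quad\forall j\in[N].
\end{equation}

All nonlinearity in \eqref{eq:drc} sits in one constraint per scenario, and this constraint is our subject. Let $A\in\{0,1\}^{I\times n}$ have rows $\xi_i^\top$, let $\beta\in\Z^I$ be a vector of shifts, and let $F\colon\Z\to\R$ be nondecreasing. Define the \emph{level} of $x$ and its hypograph under $F$ by
\[
m(x):=\min_{i\in[I]}\{\xi_i^\top x-\beta_i\},\qquad
\cQ:=\bigl\{(\theta,x)\in\R\times\{0,1\}^n:\ \theta\le F(m(x))\bigr\}.
\]
Scenario $j$ of \eqref{eq:drc} corresponds to $\theta=z_j+\gamma$, $A=\hat\xi^j$, $\beta_i=v_i-1$, and $F(t)=(t^+)^{1/p}$. We allow shifts of either sign, because the knapsack version of the model~\cite[Section~4]{SJ} leads to $\beta_i=\ones^\top\xi_i-v_i-1$ after $x$ is complemented.

The main theorem of~\cite{SJ} (Theorem~2 there) describes $\conv(\cQ)$ when $I=1$ and $F(t)=f(t^+)$ for a strictly concave increasing $f$. The same paper proves that linear optimization over $\cQ$ is NP-hard when $I$ is part of the input, and its hull result therefore treats the targets one at a time. Doing so can lose a great deal: with only two targets, the intersection of the single-target hulls can overestimate $\theta$ by a factor of order $n^{1/p}$ (Example~\ref{ex:gap}). We determine which inequalities are missing and when adding them is enough.

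\subsection{Literature Review}\label{sec:review}

Reformulations and valid inequalities for Wasserstein chance constraints were developed in~\cite{Xie,HKKL} and, for contextual models, in~\cite{YJL}. For binary uncertainty, \cite{SJ} also gives mixing inequalities that combine several targets and scenarios, but these carry no convex hull guarantee.

Convexification of a function of \emph{one} linear form is well developed. Concave functions were studied in~\cite{AA} and, under generalized upper bound constraints, in~\cite{QLCD}. Kim, Tawarmalani and Richard~\cite{KTR} convexify permutation-invariant sets through majorization. Their result gives an extended formulation of $\conv(\cQ)$ for $I=1$ and any $F$, and it also applies to disjoint groups of variables once the hull of the sorted points is known. Carrasco and Mu\~noz~\cite{CM} give a recursive formula for the envelope of an S-shaped function of one affine form over a box. Wu, He and Tawarmalani~\cite{WHT} study a different class, the minima of submodular functions. To our knowledge, none of these works describes $\conv(\cQ)$ in the original variables for several targets.

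Disjunctive programming~\cite{Balas} supplies an extended formulation with one copy of $x$ per level, and so with up to order $n^2$ variables. It is exact when $A$ is totally unimodular. Polynomial-time optimization in that case is therefore known; what is new here is the explicit description, its separation, and the characterization of when it is exact. Monotonicity has been used before to remove variable copies from disjunctions~\cite{BBPW,HBCO,Vielma}, and the function $\psi$ in Section~\ref{sec:concave} is an application of that idea.

The envelope of $F(m(\cdot))$ is also a tight bound on an expectation with given marginals. R\"uger~\cite{Ruger} found this bound for one target and a step function. Maxima of sums were treated by Meilijson and N\'adas~\cite{MN}, including series-parallel structures, and by~\cite{PARN}. We use the duality between convex order constraints and convex majorants, familiar from Bayesian persuasion~\cite{DM}. Our proof for laminar coverage adapts Ryser's greedy step for $0/1$ matrices~\cite{Ryser}, and our approximation bound rests on the greedy analysis of set multicover~\cite{Dobson,RV}.

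\subsection{Contributions}\label{sec:contrib}

We obtain four results.
\begin{enumerate}
\item For shifted concave $F$, we give three explicit families of inequalities that describe $\conv(\cQ)$ whenever $[A\ \ones]$ is totally unimodular (Theorem~\ref{thm:main}). This covers any two targets, and any number of targets along a line when each element serves consecutive targets. The case $I=1$ recovers the theorem of~\cite{SJ}. Separation takes near-linear time, and for strictly concave functions the condition on $A$ cannot be weakened.
\item For laminar coverage, we describe $\conv(\cQ)$ for \emph{every} nondecreasing $F$. Laminarity is necessary for this description when columns may be repeated (Theorem~\ref{thm:laminar}).
\item We extend the first result to the whole scenario constraint of \eqref{eq:drc}, including $z_j\le0$ and bounds on $\gamma$, with one additional variable (Proposition~\ref{prop:block}).
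\item For an \emph{arbitrary} matrix $A$, we prove that the three families approximate the concave envelope within a factor $\frac32(1+\ln I)$ (Theorem~\ref{thm:approx}). Unless $\mathrm{P}=\mathrm{NP}$, no tractable relaxation has a guarantee of smaller order in $I$.
\end{enumerate}

Section~\ref{sec:reform} relaxes $\cQ$ through the distribution of the level. Section~\ref{sec:vi} proves the two convex hull theorems, and Section~\ref{sec:ext} treats the whole scenario constraint. Section~\ref{sec:strength} analyzes the strength of the inequalities. The paper is theoretical and reports no computational experiments.

\textit{Notation:} We write $[n]:=\{1,\dots,n\}$, $t^+:=\max\{t,0\}$, and $H_d:=\sum_{j=1}^d1/j$. The vector of ones is $\ones$, and $\mathbf e_k$ is the $k$th unit vector. The supports of row $i$ and column $k$ of $A$ are $S_i\subseteq[n]$ and $C_k\subseteq[I]$, and $\nnz(A)$ is the number of nonzero entries. Minima of vectors are taken entrywise. All random variables take finitely many values.

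\section{Level Reformulation}\label{sec:reform}

Section~\ref{sec:majorant} introduces a general class of valid inequalities. Section~\ref{sec:concave} prepares its specialization to shifted concave functions.

\subsection{Majorant Inequalities}\label{sec:majorant}

Let $m_0:=m(0)=-\max_i\beta_i$ and $M:=m(\ones)$, and fix a target $i^*$ with $|S_{i^*}|-\beta_{i^*}=M$. The level of a binary vector lies in $\cT:=\{m_0,\dots,M\}$, a set with at most $n+1$ elements. For $x\in[0,1]^n$, define
\[
\hat g(x):=\max\bigl\{\E F(m(X)):\ X\text{ is a random vector in }\{0,1\}^n,\ \E X\le x\bigr\}.
\]

\begin{lemma}\label{lem:env}
If $X$ is a random binary vector with $\E X\le x\le\ones$, then there is a random binary vector $X'\ge X$ with $\E X'=x$. Consequently, $\conv(\cQ)=\{(\theta,x)\in\R\times[0,1]^n:\theta\le\hat g(x)\}$.
\end{lemma}
\begin{proof}
For each $k$ with $\E X_k<x_k$, switch a zero in coordinate $k$ to one with probability $(x_k-\E X_k)/(1-\E X_k)$. Since $F(m(\cdot))$ is nondecreasing, we may thus require $\E X=x$ in the definition of $\hat g$. With that requirement, $\hat g$ is the concave envelope.
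\end{proof}

A \emph{tail} is a pair $u=(i,U)$ with $i\in[I]$ and $U\subseteq S_i$. We write
\[
x(u):=\sum_{k\in U}x_k,\qquad s_u:=|S_i\setminus U|-\beta_i,
\]
and call $s_u$ the \emph{offset} of $u$. Note that $s_u\ge m_0$. Bounding the variables in $S_i\setminus U$ by one gives
\begin{equation}\label{eq:tail}
(m(x)-s_u)^+\le(\xi_i^\top x-\beta_i-s_u)^+\le x(u)\qquad\forall x\in[0,1]^n.
\end{equation}

\begin{definition}
A \emph{majorant inequality} is an inequality $\theta\le w_0+\sum_uw_u\,x(u)$ in which $w_0\in\R$, $w_u\ge0$ for every tail $u$, and
\[
w_0+\sum_uw_u(t-s_u)^+\ge F(t)\qquad\forall t\in\cT.
\]
Let $\Phi(x)$ be the least right-hand side of a majorant inequality at $x$, and let
\[
\cP:=\{(\theta,x)\in\R\times[0,1]^n:\theta\le\Phi(x)\}.
\]
A random variable $T$ with values in $\cT$ is \emph{admissible} for $x$ if $\E(T-s_u)^+\le x(u)$ for every tail $u$.
\end{definition}

In words, we choose a convex majorant of $F$ and charge each of its kinks to a tail. Different kinks may be charged to different targets.

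\begin{proposition}\label{prop:dual}
For $x\in[0,1]^n$,
\[
\hat g(x)\le\Phi(x)=\max\{\E F(T):T\text{ is admissible for }x\}.
\]
In particular, $\conv(\cQ)\subseteq\cP$.
\end{proposition}
\begin{proof}
The maximum is a linear program in the probabilities $\Prob(T=t)$. It is feasible because $T\equiv m_0$ is admissible, and its dual is the program defining $\Phi(x)$. If $X$ is binary with $\E X\le x$, then $m(X)$ is admissible by \eqref{eq:tail}. This gives the inequality.
\end{proof}

\subsection{Shifted Concave Functions}\label{sec:concave}

We call $F$ \emph{shifted concave} if $F(t)=f(t^+)$, where $f(0)=0$ and the increments $a_\ell:=f(\ell)-f(\ell-1)$ satisfy $a_1\ge a_2\ge\dots\ge0$. Whenever $F$ is shifted concave we assume $M\ge1$; otherwise $F(m(x))=0$ for all binary $x$. As in~\cite{SJ}, let
\[
\varphi_\ell(t):=a_\ell t+b_\ell,\qquad b_\ell:=f(\ell)-\ell a_\ell .
\]
By concavity, $b_\ell\ge0=b_1$, and $\varphi_\ell\ge f$ on $\Z_+$ with equality at $\ell-1$ and $\ell$. For $x\in[0,1]^n$ and $\lambda\in[0,1]$, define
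\begin{align*}
\psi(x,\lambda)&:=\min_{i\in[I]}\Bigl\{\sum_{k\in S_i}\min\{x_k,\lambda\}-\beta_i\lambda\Bigr\}=\min_u\,\{x(u)+s_u\lambda\},\\
W_f(x,\lambda)&:=\min_{\ell\in[M]}\{a_\ell\,\psi(x,\lambda)+b_\ell\lambda\}.
\end{align*}
Both functions are concave in $(x,\lambda)$. One may think of $\lambda$ as the probability that the level lies on the concave branch of $F$. All targets share the same $\lambda$, which is what the single-target hulls ignore.

\begin{lemma}\label{lem:scale}
If $\psi(x,\lambda)\le0$, then $W_f(x,\lambda)\le0$. If $\psi(x,\lambda)>0$, then $\lambda>0$, and
\[
y:=\min\{x/\lambda,\ones\},\qquad\tau:=m(y),\qquad\ell:=\lceil\tau\rceil
\]
satisfy $\lambda y\le x$, $\ell\in[M]$, and $W_f(x,\lambda)=\lambda\varphi_\ell(\tau)$.
\end{lemma}
\begin{proof}
The first claim follows from $W_f\le a_1\psi$. For the second, note that $\psi(x,0)=0$, and that $\psi(x,\lambda)=\lambda m(y)$ for $\lambda>0$. Hence $0<\tau\le M$ and $W_f(x,\lambda)=\lambda\min_{\ell'\in[M]}\varphi_{\ell'}(\tau)$. Every $\varphi_{\ell'}$ is at least $\varphi_\ell$ at $\ell-1$ and at $\ell$, and therefore at $\tau$.
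\end{proof}

\section{Valid Inequalities}\label{sec:vi}

Section~\ref{sec:two} states the convex hull theorem for shifted concave functions and derives it from three propositions, which are proved in Section~\ref{sec:proofs}. Section~\ref{sec:many} treats general nondecreasing functions.

\subsection{Valid inequalities from two targets}\label{sec:two}

Let $F$ be shifted concave. For an integer $s\le0$, put $\kappa_s:=\max_{t\in[M]}f(t)/(t-s)$. We consider three families of inequalities, in which $\ell\in[M]$ and $u,u'$ range over the tails with offset at most $M$:
\begin{align}
\theta&\le a_\ell\,x(u)+\varphi_\ell(s_u)&&\text{if }\varphi_\ell(s_u)\ge0,\tag{V1}\label{V1}\\
\theta&\le\kappa_{s_u}\,x(u)&&\text{if }s_u\le0,\tag{V2}\label{V2}\\
\theta&\le\frac{\varphi_\ell(s_{u'})\,x(u)-\varphi_\ell(s_u)\,x(u')}{s_{u'}-s_u}&&\text{if }\varphi_\ell(s_u)<0<\varphi_\ell(s_{u'}).\tag{V3}\label{V3}
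\end{align}
The tails $u$ and $u'$ in \eqref{V3} may belong to different targets.

\begin{example}\label{ex:small}
Let $f(t)=\sqrt t$, $S_1=\{1,2,3,4\}$, $\beta_1=2$, $S_2=\{5,6\}$, and $\beta_2=0$, so that $M=2$. Take $\ell=2$, $u=(1,S_1)$, and $u'=(2,\{6\})$. Then $s_u=-2$, $s_{u'}=1$, and \eqref{V3} reads
\[
3\theta\le x_1+x_2+x_3+x_4+(3\sqrt2-4)\,x_6 .
\]
At $x=(\frac12,\frac12,\frac12,\frac12,1,0)$ it gives $\theta\le\frac23$, although both single-target hulls allow $\theta=\sqrt2/2$.\qed
\end{example}

For nonempty $J\subseteq[I]$, let $\cQ^J$ be the set $\cQ$ formed from the targets in $J$ alone.

\begin{theorem}\label{thm:main}
Let $F$ be shifted concave.
\begin{enumerate}[label=(\alph*)]
\item For every $A$ and $\beta$, the set $\cP$ is described by $0\le x\le\ones$ and \eqref{V1}--\eqref{V3}, and
\[
\cP=\bigcap_{1\le|J|\le2}\conv(\cQ^J).
\]
\item If $[A\ \ones]$ is totally unimodular, then $\conv(\cQ)=\cP$ for every $\beta$.
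\item If $a_1>a_2>\dots>0$ and $[A\ \ones]$ is not totally unimodular, then $\conv(\cQ)\ne\cP$ for some $\beta$.
\end{enumerate}
\end{theorem}

We make three comments before the proof.

First, the hypothesis of (b) holds for every $A$ with at most two rows. It also holds for any number of rows if the targets can be ordered so that each $C_k$ is an interval, because $[A\ \ones]$ is then an interval matrix~\cite[Chapter~19]{Schrijver}. This is the situation of facilities serving nearby targets along a corridor, and it persists when facilities fail or their ranges shrink.

Second, let $I=1$. In~\cite{SJ}, $\conv(\cQ)$ is expressed as an intersection of convex hulls of hypographs. In our notation, these are the hypographs of $\varphi_\ell(m(x))^+$ for $\ell\in[M]$ and of $\kappa_s(m(x)-s)^+$ for $-\beta_1\le s\le0$. Inequalities \eqref{V1} and \eqref{V3} are valid for the former and \eqref{V2} for the latter, so that theorem is a special case of (b).

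Third, separation remains fast with many targets. Given $x$, we only need the numbers
\begin{equation}\label{eq:r}
r_s:=\min\{x(u):s_u=s\},\qquad s\in\cT.
\end{equation}
Within one target, a best tail of a given offset consists of the smallest entries of $x$. One sorting of $x$ and one pass over the nonzeros of $A$ therefore give all $r_s$. The families are then checked as follows.
\begin{itemize}
\item Family \eqref{V2} needs one comparison per offset.
\item For each $\ell$, the best member of \eqref{V1} is read from the suffix minima of $r_s+s$.
\item The right-hand side of \eqref{V3} is $a_\ell$ times the height, at abscissa $-b_\ell/a_\ell$, of the chord joining $(s_u,x(u))$ and $(s_{u'},x(u'))$. A lowest chord is found by binary search on the lower convex hull of the points $(s,r_s)$. If $-b_\ell/a_\ell$ is the abscissa of a vertex of this hull, then \eqref{V1} for that offset is at least as strong.
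\end{itemize}
With $a_\ell,b_\ell,\kappa_s$ computed in advance, a most violated inequality is thus found in $O((n+M)\log n+I+\nnz(A))$ operations. In \eqref{eq:drc} we have $M\le n$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use Propositions~\ref{prop:three}, \ref{prop:tu}, and~\ref{prop:nec} of Section~\ref{sec:proofs}. Proposition~\ref{prop:three} shows that \eqref{V1}--\eqref{V3} describe $\cP$ and that $\Phi(x)=\max_\lambda W_f(x,\lambda)$. If $[A\ \ones]$ is totally unimodular, then Proposition~\ref{prop:tu} gives $\hat g(x)\ge W_f(x,\lambda)$ for all $\lambda$. Together with Proposition~\ref{prop:dual}, this proves (b). Part (c) is Proposition~\ref{prop:nec}.

It remains to prove the identity in (a). Mark the objects of the subsystem $J$ with a superscript; then $M^J\ge M$. For $|J|\le2$, part (b) gives $\conv(\cQ^J)=\cP^J$. If $T$ is admissible for $x$, then $\max\{T,m_0^J\}$ is admissible for $x$ in the subsystem, because all offsets there are at least $m_0^J$. Hence $\Phi\le\Phi^J$ and $\cP\subseteq\cP^J$.

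Conversely, each inequality \eqref{V1} or \eqref{V3} belongs to the same family for the subsystem formed by the targets of its tails. Inequality \eqref{V2} for $u=(i,U)$ belongs to the same family for $J=\{i,i^*\}$, since $M^J=M$. Therefore the intersection is contained in $\cP$.
\end{proof}

\subsection{Proofs of Propositions~\ref{prop:three}, \ref{prop:tu}, and~\ref{prop:nec}}\label{sec:proofs}

Throughout this subsection, $F$ is shifted concave. In particular, $F\ge0$.

\begin{proposition}\label{prop:three}
For $x\in[0,1]^n$, let $\Phi'(x):=\max_{\lambda\in[0,1]}W_f(x,\lambda)$, and let $\Phi''(x)$ be the least right-hand side among \eqref{V1}--\eqref{V3}. Then $\Phi'(x)=\Phi(x)=\Phi''(x)$.
\end{proposition}
\begin{proof}
We show $\Phi'\le\Phi\le\Phi''\le\Phi'$.

\emph{Step 1: $\Phi'\le\Phi$.} Fix $\lambda$. If $\psi(x,\lambda)\le0$, then $W_f(x,\lambda)\le0\le\Phi(x)$. Otherwise, take $y,\tau,\ell$ from Lemma~\ref{lem:scale}, and note that $m_0\le\tau\le M$. With probability $1-\lambda$, let $T=m_0$. With probability $\lambda$, let $T$ be a random rounding of $\tau$ to $\lfloor\tau\rfloor$ or $\lceil\tau\rceil$ with mean $\tau$. The function $(\cdot-s_u)^+$ vanishes at $m_0$ and is affine between consecutive integers. By \eqref{eq:tail},
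\[
\E(T-s_u)^+=\lambda(\tau-s_u)^+\le\lambda y(u)\le x(u).
\]
So $T$ is admissible, and $\Phi(x)\ge\E F(T)\ge\lambda\varphi_\ell(\tau)=W_f(x,\lambda)$.

\emph{Step 2: $\Phi\le\Phi''$.} We check that \eqref{V1}--\eqref{V3} are majorant inequalities, using $F(t)\le\varphi_\ell(t)^+$ for $t\in\Z$. For \eqref{V1}, the function $\varphi_\ell(s_u)+a_\ell(t-s_u)^+$ is at least $\varphi_\ell(t)^+$. For \eqref{V2}, we have $\kappa_{s_u}(t-s_u)^+\ge F(t)$ for all integers $t\le M$ by the definition of $\kappa_{s_u}$. For \eqref{V3}, the weights
\begin{equation}\label{eq:weights}
\pi_u=\frac{\varphi_\ell(s_{u'})}{s_{u'}-s_u},\qquad\pi_{u'}=\frac{-\varphi_\ell(s_u)}{s_{u'}-s_u}
\end{equation}
are positive. They satisfy $\pi_u(t-s_u)+\pi_{u'}(t-s_{u'})=\varphi_\ell(t)$, because both sides are affine and agree at $s_u$ and $s_{u'}$. Hence $\pi_u(t-s_u)^++\pi_{u'}(t-s_{u'})^+\ge\varphi_\ell(t)^+$.

\emph{Step 3: $\Phi''\le\Phi'$.} The tail $(i^*,\varnothing)$ has offset $M$ and $x(u)=0$, so tails with larger offset do not affect $\psi$, and we omit them. Since $a_\ell\ge0$,
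\[
\Phi'(x)=\max_{\theta,\eta,\lambda}\bigl\{\theta:\ \theta\le a_\ell\eta+b_\ell\lambda\ \ \forall\ell,\quad\eta\le x(u)+s_u\lambda\ \ \forall u,\quad0\le\lambda\le1\bigr\}.
\]
The dual program minimizes $\nu+\sum_u\pi_ux(u)$ over $\omega,\pi,\nu,\sigma\ge0$ subject to
\[
\sum_\ell\omega_\ell=1,\qquad\sum_u\pi_u=\sum_\ell\omega_\ell a_\ell,\qquad\nu-\sigma=\sum_\ell\omega_\ell b_\ell+\sum_u\pi_us_u .
\]
Take a basic optimal solution. Its positive variables have linearly independent columns, so there are at most three of them, and at least one is some $\omega_\ell$. Write $\bar\varphi(t):=\sum_\ell\omega_\ell\varphi_\ell(t)=\bar at+\bar b$, which is at least $f$ on $\Z_+$. There are three cases.
\begin{enumerate}
\item Suppose that $\pi=0$. Then $\bar a=0$, and the optimal value is $\nu\ge\bar b=\bar\varphi(M)\ge f(M)$. Here $f(M)$ is the right-hand side of \eqref{V1} for $\ell=M$ and $u=(i^*,\varnothing)$.
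\item Suppose that exactly one $\pi_u$ is positive. Then $\pi_u=\bar a>0$ and $\nu-\sigma=\bar\varphi(s_u)$.

If $\nu>0$, then $\sigma=0$ and a single $\omega_\ell$ equals one. So $\nu=\varphi_\ell(s_u)$, and the optimal value is the right-hand side of \eqref{V1}.

If $\nu=0$, then $\bar\varphi(s_u)\le0$, and so $\bar a(t-s_u)=\bar\varphi(t)-\bar\varphi(s_u)\ge f(t)$ for $t\in\Z_+$. Taking $t=0$ gives $s_u\le0$, and taking $t\in[M]$ gives $\bar a\ge\kappa_{s_u}$. The optimal value $\bar a\,x(u)$ is thus at least the right-hand side of \eqref{V2}.
\item Suppose that $\pi_u$ and $\pi_{u'}$ are positive for two tails $u\neq u'$. Then $\nu=\sigma=0$ and a single $\omega_\ell$ equals one. By linear independence the two offsets differ, say $s_u<s_{u'}$. The equations $\pi_u+\pi_{u'}=a_\ell$ and $b_\ell+\pi_us_u+\pi_{u'}s_{u'}=0$ give \eqref{eq:weights}. Hence $\varphi_\ell(s_u)<0<\varphi_\ell(s_{u'})$, and the optimal value is the right-hand side of \eqref{V3}.
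\end{enumerate}
In every case $\Phi'(x)\ge\Phi''(x)$.
\end{proof}

\begin{proposition}\label{prop:tu}
Let $[A\ \ones]$ be totally unimodular, $x\in[0,1]^n$, and $\lambda\in[0,1]$. There is a random binary vector $X$ with $\E X=x$ such that $\E f(m(X)^+)\ge W_f(x,\lambda)$ simultaneously for all $f$ as in Section~\ref{sec:concave}.
\end{proposition}
\begin{proof}
If $\psi(x,\lambda)\le0$, any $X$ with mean $x$ will do. Otherwise, take $y,\tau,\ell$ from Lemma~\ref{lem:scale}; these do not depend on $f$. The point $(y,\tau)$ lies in
\[
\{(y',t):\ 0\le y'\le\ones,\ \ Ay'-t\ones\ge\beta,\ \ \ell-1\le t\le\ell\}.
\]
This polytope has a totally unimodular constraint matrix and an integral right-hand side, so its vertices are integral~\cite[Theorem~19.1]{Schrijver}. Hence $(y,\tau)=\E(Y,T)$, where $Y$ is binary and $m(Y)\ge T\in\{\ell-1,\ell\}$. It follows that $\E f(m(Y)^+)\ge\E\varphi_\ell(T)=\varphi_\ell(\tau)$.

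Let $X=Y$ with probability $\lambda$, and let $X=0$ otherwise. Then $\E X=\lambda y\le x$ and $\E f(m(X)^+)\ge\lambda\varphi_\ell(\tau)=W_f(x,\lambda)$. Lemma~\ref{lem:env} raises the mean to $x$.
\end{proof}

\begin{proposition}\label{prop:nec}
If $a_1>a_2>\dots>0$ and $[A\ \ones]$ is not totally unimodular, then $\conv(\cQ)\ne\cP$ for some $\beta\in\Z^I$.
\end{proposition}
\begin{proof}
Let $B$ be a square submatrix of $[A\ \ones]$ with $|\det B|\ge2$. Let $R$ be its set of rows and $K$ the set of columns of $A$ that it uses. Since $\det B^{-1}$ is not an integer, $B^{-1}$ has a nonintegral column. As in the standard proof of the Hoffman--Kruskal theorem, we pass to the entrywise fractional part $\zeta$ of this column. Then $\zeta\ne0$, its entries lie in $[0,1)$, and $B\zeta$ is integral.

Let $x^*_k:=\zeta_k$ for $k\in K$ and $x^*_k:=0$ otherwise. Let $\zeta_0$ be the entry of $\zeta$ for the appended column if $B$ uses that column, and let $\zeta_0:=0$ if it does not. Define
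\[
\tau:=n+1-\zeta_0,\qquad\beta_i:=\xi_i^\top x^*-\tau\quad(i\in R),\qquad\beta_i:=-(n+1)\quad(i\notin R).
\]
The shifts are negative integers, so $m(x)\ge1$ for all binary $x$. Also $m(x^*)=\tau$. Let $\bar f$ be the piecewise linear interpolation of $f$, which is concave and strictly increasing. By Lemma~\ref{lem:scale}, $W_f(x^*,1)=\bar f(\tau)$. So $(\bar f(\tau),x^*)\in\cP$ by Proposition~\ref{prop:three}.

Suppose that this point lies in $\conv(\cQ)$. Then some random binary $X$ has $\E X=x^*$ and
\[
\bar f(\tau)\le\E f(m(X))\le\bar f(\E m(X))\le\bar f(m(x^*))=\bar f(\tau),
\]
where we used the concavity of $\bar f$ and of $m$. Equality holds throughout, so $\E m(X)=\tau$. For $i\in R$, we have $m(X)\le\xi_i^\top X-\beta_i$, and both sides have mean $\tau$. Hence they are equal almost surely. Since $X$ vanishes outside $K$, this means
\[
\sum_{k\in K}A_{ik}(X_k-x^*_k)+\bigl(\tau-m(X)\bigr)=0\qquad\forall i\in R.
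\]
If $B$ uses the appended column, its nonsingularity gives $X=x^*$ and $m(X)=\tau$. If it does not, then $\tau$ is an integer. Equality in Jensen's inequality and $a_\tau>a_{\tau+1}$ then force $m(X)=\tau$, and nonsingularity again gives $X=x^*$. In both cases $\zeta$ is integral and hence zero, a contradiction.
\end{proof}

\begin{remark}
The negative shifts can be traded for extra elements. Add $n+1$ elements that serve every target, set them to one in $x^*$, and increase every shift by $n+1$. The shifts become nonnegative, as in \eqref{eq:drc}, and the same point lies in $\cP\setminus\conv(\cQ)$. Adding these columns does not affect whether $[A\ \ones]$ is totally unimodular.
\end{remark}

\subsection{Valid inequalities from many targets}\label{sec:many}

We now drop concavity. Two columns $k,k'$ \emph{cross} if $C_k\cap C_{k'}$, $C_k\setminus C_{k'}$, and $C_{k'}\setminus C_k$ are all nonempty. We call $A$ \emph{laminar} if no two columns cross. This describes a hierarchy of local, regional, and central facilities. It includes pairwise disjoint supports $S_i$, nested supports, and every matrix with at most two rows.

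\begin{theorem}\label{thm:laminar}
If $A$ is laminar, then $\conv(\cQ)=\cP$ for every $\beta$ and every nondecreasing $F$. Conversely, if $A$ has two crossing columns that each occur at least twice, then $\conv(\cQ)\ne\cP$ for $F(t)=t^++(t-2)^+$ and some $\beta$.
\end{theorem}

For general $F$, a majorant inequality may combine many targets. To separate, we compute the numbers $r_s$ in \eqref{eq:r} and minimize $w_0+\sum_{s\in\cT}w_sr_s$ over the majorants. This linear program has at most $n+2$ variables and $n+1$ constraints besides nonnegativity, whatever the number of targets.

The theorem rests on the following result, which realizes an admissible level for all targets at once. For a single target it is a form of the Gale--Ryser theorem.

\begin{proposition}\label{prop:ryser}
Let $A$ be laminar and $x\in[0,1]^n$. Let $T$ be an integer random variable with $\E(T-s_u)^+\le x(u)$ for every tail $u$. Then there is a random binary vector $X$, jointly distributed with $T$, such that $\E X\le x$ and $m(X)\ge T$ almost surely.
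\end{proposition}
\begin{proof}
We use induction on $n+I$. If $n=0$, the tail $(i,\varnothing)$ gives $T\le-\beta_i$ almost surely for each $i$, as required. If some $C_k$ is empty, we set $X_k=0$ and delete column $k$. Two cases remain.

\emph{Case 1: $C_k\ne[I]$ for all $k$.} Let $J$ be an inclusion-maximal set among the $C_k$. By laminarity, every $C_k$ is contained in $J$ or in its complement. The system therefore splits into two laminar systems with fewer targets and no common element. We apply the induction hypothesis to each, and draw the two vectors independently given $T$.

\emph{Case 2: $C_k=[I]$ for some $k$.} We open element $k$ on the outcomes where $T$ is largest. Formally, write $T$ as a nonincreasing function of a uniform variable $\omega\in[0,1]$, and let $X_k=1$ exactly when $\omega\le x_k$. Then $\E X_k=x_k$, and $\Prob(X_k=1,\,T>s)=\min\{x_k,\Prob(T>s)\}$ for every integer $s$. Put $T':=T-X_k$. For every integer $s$,
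\begin{align}
\E(T'-s)^+&=\E(T-s)^+-\min\{x_k,\Prob(T>s)\}\nonumber\\
&=\max\bigl\{\E(T-s)^+-x_k,\ \E(T-s-1)^+\bigr\}.\label{eq:ryser}
\end{align}
Delete column $k$ and keep the shifts. Let $(i,U)$ be a tail of the reduced system, with offset $s$. In the original system, $(i,U\cup\{k\})$ has offset $s$ and $(i,U)$ has offset $s+1$. The hypotheses for these two tails bound both terms in \eqref{eq:ryser} by $\sum_{k'\in U}x_{k'}$. So $T'$ satisfies the hypothesis in the reduced system.

By induction, there is a binary vector $X'$ on the remaining elements with mean at most $x$ and reduced level at least $T'$. Draw $X'$ from its conditional distribution given $T'$. Since element $k$ serves every target, $X=(X',X_k)$ has $m(X)\ge T'+X_k=T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:laminar}]
Let $A$ be laminar. By Proposition~\ref{prop:dual}, some admissible $T$ has $\E F(T)=\Phi(x)$. Proposition~\ref{prop:ryser} and the monotonicity of $F$ give $\hat g(x)\ge\E F(T)$. Hence $\hat g=\Phi$.

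For the converse, let $V$ and $V'$ each index two copies of the crossing columns, whose supports are $C$ and $C'$, respectively. Choose $i_1\in C\setminus C'$, $i_2\in C\cap C'$, and $i_3\in C'\setminus C$. Set $\beta_{i_1}=\beta_{i_3}=-1$, $\beta_{i_2}=0$, and all other shifts to $-3$. Let $x^*$ equal $\frac12$ on $V\cup V'$ and zero elsewhere.

A binary vector supported on $V\cup V'$, with $q$ ones in $V$ and $q'$ ones in $V'$, has level $\min\{q+1,q'+1,q+q'\}$. This level is at most $3$, and it equals $3$ only if $q+q'=4$. The value of $F$ is therefore at most $q+q'$, and $\hat g(x^*)\le2$.

Now let $T$ equal $1$ or $3$, each with probability $\frac12$. For every target $i$ there is a random binary $X^i$ with $\E X^i=x^*$ and $\xi_i^\top X^i-\beta_i\ge T$. For $i=i_2$, open a uniformly random subset of $V\cup V'$ of size $T$. For any other $i$, open all of $V\cup V'$ if $T=3$ and nothing if $T=1$. By the second inequality in \eqref{eq:tail}, $T$ is admissible for $x^*$. Thus $\Phi(x^*)\ge\E F(T)=\frac52>\hat g(x^*)$.
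\end{proof}

\section{Extension to the Whole Scenario Constraint}\label{sec:ext}

The substitution $\theta=z_j+\gamma$ discards the constraint $z_j\le0$ and any bounds on $\gamma$, such as those derived in~\cite[Section~3.3]{SJ}. We now keep them. For shifted concave $F$ and constants $0\le\glo\le\ghi$, let
\[
\cB:=\bigl\{(x,\gamma,z)\in\{0,1\}^n\times[\glo,\ghi]\times\R_-:\ z+\gamma\le F(m(x))\bigr\}.
\]
The truncations $f_1:=\min\{f,\glo\}$ and $f_2:=\min\{f,\ghi\}$ again satisfy the assumptions of Section~\ref{sec:concave}.

\begin{proposition}\label{prop:block}
If $[A\ \ones]$ is totally unimodular, then $\conv(\cB)$ consists of the points $(x,\gamma,z)\in[0,1]^n\times[\glo,\ghi]\times\R_-$ for which some $\lambda\in[0,1]$ satisfies
\begin{equation}\label{eq:block}
z+\glo\le W_{f_1}(x,\lambda),\qquad z+\gamma\le W_{f_2}(x,\lambda).
\end{equation}
\end{proposition}
\begin{proof}
The set described is convex. Given a point of $\cB$, take $\lambda=1$ if $m(x)\ge1$ and $\lambda=0$ otherwise. The right-hand sides of \eqref{eq:block} become $\min\{F(m(x)),\glo\}$ and $\min\{F(m(x)),\ghi\}$, so both inequalities hold.

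Conversely, suppose that \eqref{eq:block} holds. Take $X$ from Proposition~\ref{prop:tu} and put $G:=F(m(X))$. Then
\[
\E\min\{G,\glo\}\ge z+\glo,\qquad\E\min\{G,\ghi\}\ge z+\gamma.
\]
Let $\Gamma_0$ be the point of $[\glo,\ghi]$ nearest to $G$. We construct a random $\Gamma\in[\glo,\ghi]$ with mean $\gamma$ and set $Z:=\min\{0,G-\Gamma\}$.

If $\gamma\le\E\Gamma_0$, let $\Gamma$ be a convex combination of $\glo$ and $\Gamma_0$ with mean $\gamma$. Then $Z=\min\{G,\glo\}-\glo$. If $\gamma>\E\Gamma_0$, let $\Gamma$ be a convex combination of $\Gamma_0$ and $\ghi$ with mean $\gamma$. Then $Z=\min\{G,\ghi\}-\Gamma$. In both cases $(X,\Gamma,Z)\in\cB$ and $\E Z\ge z$. Since $\cB$ is closed under decreasing its last coordinate, $(x,\gamma,z)\in\conv(\cB)$.
\end{proof}

\section{Strength of the Valid Inequalities}\label{sec:strength}

Let $F$ be shifted concave. Section~\ref{sec:facets} shows that inequalities joining two targets are needed. Section~\ref{sec:approx} bounds the gap that remains for an arbitrary matrix.

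\subsection{Comparison with the single-target hulls}\label{sec:facets}

\begin{proposition}\label{prop:facet}
Suppose that the sets $S_i$ are pairwise disjoint. Every inequality \eqref{V3} in which $u$ and $u'$ belong to different targets and $s_{u'}<\ell$ defines a facet of $\conv(\cQ)$.
\end{proposition}
\begin{proof}
Write $u=(i,U)$ and $u'=(i',U')$. The origin and the points $(0,\mathbf e_k)$ with $k\notin U\cup U'$ lie in $\cQ$ and are tight. For $t\in\{\ell-1,\ell\}$, consider any binary $x$ that equals one outside $U\cup U'$ and has $x(u)=t-s_u$ and $x(u')=t-s_{u'}$. Such vectors exist, because $s_u<s_{u'}\le\ell-1$ and both $|U|+s_u$ and $|U'|+s_{u'}$ are at least $M\ge\ell$. They have level $t$, and the right-hand side of \eqref{V3} at such a vector is $\varphi_\ell(t)=f(t)$. So $(f(t),x)$ is tight.

It suffices to show that the $x$-parts of these points span $\R^n$. If $|U|\ge2$, one of the two values $t-s_u$ lies strictly between $0$ and $|U|$, so the span contains $\mathbf e_k-\mathbf e_{k'}$ for all $k,k'\in U$. The same holds for $U'$. Modulo these differences and the unit vectors outside $U\cup U'$, two dimensions remain. They are spanned by the vectors $(t-s_u,\,t-s_{u'})$ for $t\in\{\ell-1,\ell\}$, whose determinant is $\pm(s_{u'}-s_u)\ne0$.
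\end{proof}

These facets have nonzero coefficients on the elements of two targets, so the single-target hulls do not imply them. The next example shows how much those hulls can miss.

\begin{example}\label{ex:gap}
Let $f(t)=t^{1/p}$ and $M\geq 2$. Take two disjoint supports with $|S_1|=2M-1$, $\beta_1=M-1$, $|S_2|=M$, and $\beta_2=0$, so that $n=3M-1$. Let $x^*$ equal $q:=M^{-1/p}$ on $S_1$, one on a single element of $S_2$, and zero elsewhere.

The point $(1,x^*)$ lies in both single-target hulls. For the second target this is immediate. For the first, open all of $S_1$ with probability $q$, which yields the value $qf(M)=1$. Now let $X$ be binary with $\E X\le x^*$. The second target forces $m(X)\le1$. Markov's inequality for the first target gives $\Prob(m(X)\ge1)\le(2M-1)q/M<2q$. So $\hat g(x^*)<2M^{-1/p}$.

The single-target hulls are therefore off by a factor of more than $\frac12(n/3)^{1/p}$, while \eqref{V1}--\eqref{V3} are exact.\qed
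\end{example}

\subsection{Arbitrary coverage matrices}\label{sec:approx}

Let $d:=\max\{1,\max_k|C_k|\}\le I$. We use the following consequence of the greedy algorithm for set multicover~\cite{Dobson,RV}, in the convex-combination form of~\cite{CV}. Appendix~\ref{app} gives a proof for completeness.

\begin{lemma}\label{lem:greedy}
If $y\in[0,1]^n$, $b\in\Z^I$, and $Ay\ge b$, then there is a random binary vector $Y$ with $AY\ge b$ almost surely and $\E Y\le H_d\,y$.
\end{lemma}

\begin{theorem}\label{thm:approx}
For every $A$, every $\beta$, and every shifted concave $F$,
\[
\hat g(x)\le\Phi(x)\le\tfrac32H_d\,\hat g(x)\qquad\forall x\in[0,1]^n.
\]
\end{theorem}
\begin{proof}
The first inequality is Proposition~\ref{prop:dual}. For the second, we start with an observation. Suppose that $q\in(0,1]$, $y'\in[0,1]^n$, $qy'\le x$, and $m(y')\ge t\in\Z_+$. Lemma~\ref{lem:greedy} gives a binary $Y$ with $m(Y)\ge t$ and $\E Y\le H_dy'$. Using $Y$ with probability $q/H_d$, and the zero vector otherwise, shows that
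\begin{equation}\label{eq:round}
q f(t)\le H_d\,\hat g(x).
\end{equation}

We may assume $\Phi(x)>0$. By Proposition~\ref{prop:three} and Lemma~\ref{lem:scale}, $\Phi(x)=\lambda\varphi_\ell(\tau)$ for some $\lambda,y,\tau,\ell$ as in that lemma. Put $\phi:=\tau-\ell+1\in(0,1]$ and $y':=\min\{y/\phi,\ones\}$. We claim that $m(y')\ge\ell$.

Fix a target $i$, and let $u=(i,U)$ with $U:=\{k\in S_i:y_k<\phi\}$. Then $\xi_i^\top y'-\beta_i=s_u+y(u)/\phi$. This is at least $\ell$ if $s_u\ge\ell$. If $s_u\le\ell-1$, then \eqref{eq:tail} gives
\[
y(u)\ge\tau-s_u=(\ell-1-s_u)+\phi\ge\phi(\ell-s_u),
\]
and the claim follows.

Now apply \eqref{eq:round} to the triples $(\lambda,y,\ell-1)$ and $(\lambda\phi,y',\ell)$. Both $\lambda f(\ell-1)$ and $\lambda\phi f(\ell)$ are then at most $H_d\,\hat g(x)$. Finally, $\Phi(x)=\lambda f(\ell-1)+\lambda\phi a_\ell$. If $\ell=1$, this equals $\lambda\phi f(1)\le H_d\,\hat g(x)$. If $\ell\ge2$, then $a_\ell\le f(\ell)/\ell\le f(\ell)/2$, and so $\Phi(x)\le\frac32H_d\,\hat g(x)$.
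\end{proof}

The same rounding gives the factor $H_d$ for the disjunctive formulation with one copy of $x$ per level. Theorem~\ref{thm:approx} shows that two-target inequalities in the original variables achieve this guarantee up to a factor $\frac32$.

\begin{remark}
The order $\ln I$ is the best that a tractable relaxation can guarantee. Let $\beta=0$ and $f(t)=\min\{t,1\}$, and suppose that a function $\Psi$ satisfies $\hat g\le\Psi\le\alpha\hat g$. Let $\mathrm{OPT}$ be the least size of a set cover. If $\Psi(x)\ge1$, then some random binary vector with mean at most $x$ is a cover with probability at least $1/\alpha$. Hence $\min\{\ones^\top x:\Psi(x)\ge1\}$ lies between $\mathrm{OPT}/\alpha$ and $\mathrm{OPT}$. For every fixed $c<1$, it is NP-hard to approximate $\mathrm{OPT}$ within a factor $c\ln I$~\cite{DS}.
\end{remark}

\appendix
\section{Proof of Lemma~\ref{lem:greedy}}\label{app}

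\begin{proof}
We follow the dual-fitting argument of~\cite{RV}. We may assume $b\ge0$. By the separation theorem, it suffices to find, for each $c\in\R^n_+$, a binary $Y$ with $AY\ge b$ and $c^\top Y\le H_d\,c^\top y$.

Call target $i$ \emph{active} while fewer than $b_i$ open elements serve it. As long as some target is active, open a closed element $k$ of least price $\varrho_k:=c_k/|D_k|$, where $D_k\ne\varnothing$ is the current set of active targets in $C_k$. Charge this price to each target in $D_k$. Such an element exists because $A\ones\ge b$, and successive prices do not decrease. Let $Y$ be the final selection.

Let $\mu_i$ be the last price charged to target $i$, with $\mu_i:=0$ if $b_i=0$. For an opened element $k$, keep the values that $D_k$ and $\varrho_k$ had when it was opened, and put $\eta_k:=\sum_{i\in D_k}(\mu_i-\varrho_k)\ge0$. For any other element, put $D_k:=\varnothing$ and $\eta_k:=0$. Target $i$ is charged exactly $b_i$ times, so $c^\top Y=b^\top\mu-\ones^\top\eta$.

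Fix $k$, and list the targets of $C_k\setminus D_k$ in the order in which they become inactive, starting with those that have $b_i=0$. If the $h$th of them has $b_i>0$, it becomes inactive in an iteration that starts with $k$ closed and with at least $|C_k|-h+1$ active targets in $C_k$. In either case its value $\mu_i$ is at most $c_k/(|C_k|-h+1)$. Therefore
\[
\sum_{i\in C_k\setminus D_k}\mu_i\le c_k\bigl(H_{|C_k|}-H_{|D_k|}\bigr),\qquad
\sum_{i\in D_k}\mu_i-\eta_k\le c_kH_{|D_k|}.
\]
The second bound holds because its left-hand side is $c_k$ if $k$ is opened and zero otherwise. Adding the two bounds gives $A^\top\mu-\eta\le H_d\,c$. Since $b\le Ay$ and $0\le y\le\ones$, we conclude that
\[
c^\top Y=b^\top\mu-\ones^\top\eta\le y^\top(A^\top\mu-\eta)\le H_d\,c^\top y.\qedhere
\]
\end{proof}

\end{document}
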